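\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\nrm}[2]{\|#1\|_{#2}}
\newcommand{\intg}[1]{\int_\Omega #1\,dx}

\title[A scalar proof of rigidity]{A scalar proof of rigidity in the Lin--Ni problem, with interpolation and spectral estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolbeault and Kowalczyk found an explicit threshold, proportional to the spectral gap of a convex domain, below which a subcritical semilinear Neumann problem has only constant solutions. We give a short proof of their theorem, with the same constant. It consists in adding three one-line identities and completing one scalar square, and it needs no tensor decomposition, flow or optimization of parameters. All dimensions and all subcritical exponents are treated together, and sublinear solutions are allowed to vanish. The link with optimal interpolation and Keller--Lieb--Thirring inequalities is obtained by exchanging two infima. On non-convex domains, the same computation yields the theorem of Lin, Ni and Takagi without any uniform bound on the solutions.
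\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec:Intro}

Throughout, $\Omega$ is a bounded connected open subset of $\R^d$, $d\ge1$, with smooth boundary, outer unit normal $n$ and measure $|\Omega|=1$. We put $2^*=2d/(d-2)$ if $d\ge3$ and $2^*=\infty$ otherwise. We fix
\[
p\in(0,1)\cup(1,2^*-1)
\]
and write $\varepsilon=\pm1$ for the sign of $p-1$. In~\cite{DK}, J.~Dolbeault and M.~Kowalczyk attach a threshold to each of the following problems.

\begin{enumerate}
\item[(P1)] \emph{Rigidity.} By a solution of
\begin{equation}\label{Eq}
-\,\varepsilon\,\Delta u+\lambda\,u=u^p\quad\text{in }\Omega\,,\qquad\partial_nu=0\quad\text{on }\partial\Omega\,,
\end{equation}
we mean a nonnegative function in $C^2(\overline\Omega)$. Let $\mu_1$ be the infimum of the numbers $\lambda>0$ for which there is a non-constant solution.

\item[(P2)] \emph{Interpolation.} For $\mu>0$, let $\lambda(\mu)$ be the best constant in
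\[
\nrm{\nabla u}2^2\ge\varepsilon\,\big[\mu\,\nrm u{p+1}^2-\lambda(\mu)\,\nrm u2^2\big]\quad\forall\,u\in H^1(\Omega)\,,
\]
and let $\mu_2:=\inf\{\mu>0:\lambda(\mu)\neq\mu\}$.

\item[(P3)] \emph{Spectral estimates.} Let $\lambda_1(\Omega,W)$ be the bottom of the Neumann spectrum of $-\Delta+W$. With $q=(p+1)/|p-1|$, define
\begin{gather*}
\mathcal A_\mu:=\big\{\phi\in L^q(\Omega):\phi\ge0\,,\ \nrm{\phi^\varepsilon}q=\mu^\varepsilon\big\}\,,\\
\nu(\mu):=-\,\varepsilon\inf_{\phi\in\mathcal A_\mu}\lambda_1(\Omega,-\varepsilon\,\phi)\,,
\end{gather*}
and let $\mu_3:=\inf\{\mu>0:\nu(\mu)\neq\mu\}$.
\end{enumerate}
We also need the largest constant $\Lambda_\star$ such that
\begin{equation}\label{Interp}
\nrm{\nabla u}2^2\ge\frac{\Lambda_\star}{p-1}\,\big[\nrm u{p+1}^2-\nrm u2^2\big]\quad\forall\,u\in H^1(\Omega)\,.
\end{equation}

\begin{Theo}[\cite{DK}]\label{Thm1}
The thresholds satisfy
\[
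0<\mu_1\le\mu_2=\mu_3=\frac{\Lambda_\star}{|p-1|}\,.
\]
The function $\mu\mapsto\lambda(\mu)$ is strictly increasing, concave if $p<1$ and convex if $p>1$. It coincides with $\nu$, and $\lambda(\mu)=\mu$ exactly when $\mu\le\mu_2$.
\end{Theo}

The main result of~\cite{DK} compares these thresholds with the first positive Neumann eigenvalue $\lambda_2$ of $-\Delta$. It involves the number
\[
\theta_\star:=\frac{(d-1)^2\,p}{d\,(d+2)+p}\,,
\]
which is less than $1$ because $(d-2)\,p<d+2$.

\begin{Theo}[\cite{DK}]\label{Thm2}
We have
\[
\frac{1-\theta_\star}{|p-1|}\,\lambda_2\le\mu_1\le\mu_2=\mu_3=\frac{\Lambda_\star}{|p-1|}\le\frac{\lambda_2}{|p-1|}\,,
\]
where $\Omega$ is assumed to be convex in the first inequality, and only there.
\end{Theo}

Two conventions deserve a comment, and both matter only if $p<1$. First, $\mathcal A_\mu$ is normalized as in the proofs of~\cite[Section~3]{DK}. Second, solutions may vanish. This is how the sublinear problem (P1) is posed in~\cite{DK}, although the formula for $\mu_1$ given there refers to positive solutions. Our lower bounds hold \emph{a fortiori} for positive solutions. The inequality $\mu_1\le\mu_2$ comes, here as in~\cite{DK}, from a minimizer that is only known to be nonnegative, and we do not claim it for the smaller class. If $p>1$, non-constant solutions are positive on $\overline\Omega$ by the strong maximum principle and Hopf's lemma.

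\medskip
Our purpose is to simplify the proofs, above all that of the lower bound in Theorem~\ref{Thm2}. In~\cite{DK}, the equation is rewritten for $u^{1/\beta}$ and tested against a second order multiplier. The result is expanded in terms of two traceless matrix fields, and two parameters $\beta$ and $\theta$ are tuned so as to produce the square of a third matrix field. The exponent $p=d+2$ has to be set aside.

Here the equation is left as it is. Writing it as $-\Delta u=f(u)$, we use the single fact that
\begin{equation}\label{Key}
f'(t)-p\,\frac{f(t)}t=|p-1|\,\lambda\qquad\text{for}\quad f(t)=\varepsilon\,(t^p-\lambda\,t)\,.
\end{equation}
We integrate the left-hand side against a weight. The term $f'(u)$ is computed by one integration by parts. The term $f(u)/u$ is computed in two ways, which we average in the proportion $2:d$. What remains is a quadratic polynomial in one scalar function, and $\theta_\star$ appears when its square is completed. Apart from the Laplacian, the only second derivative involved is the one in the direction of the gradient.

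\medskip
Let us place this argument in the literature. Problem (P1) goes back to C.-S.~Lin and W.-M.~Ni~\cite{LN}. For $p>1$, the positivity of $\mu_1$ was deduced from a uniform bound on the solutions by Lin, Ni and I.~Takagi~\cite{LNT}. The critical case behaves differently: see the recent preprint~\cite{Crit} for $d=3$.

Like the proof in~\cite{DK}, ours belongs to the integral method of B.~Gidas and J.~Spruck~\cite{GS} and of M.-F.~Bidaut-V\'eron and L.~V\'eron~\cite{BVV}, where conditions on $f'(t)-p\,f(t)/t$ are classical. On closed manifolds the spectral gap was brought into this method in~\cite{BL,Fo,LV}, and the computation with traceless matrices followed in~\cite{DK} is that of~\cite{DEL}. A very short proof of rigidity under positive curvature is due to L.~Dupaigne, I.~Gentil and S.~Zugmeyer~\cite{DGZ}. It does not involve $\lambda_2$ and gives no threshold in the flat case.

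We borrow from~\cite{DK} the weight, which corresponds to their choice $1/\beta=1-p/(d+2)$, and the two linear tools, namely the spectral gap and Reilly's formula~\cite{Re,Gr}. Lemmas~\ref{Lem:Upper} and~\ref{Lem:EL} follow their arguments. The use of H\"older's inequality in (P3) is the classical one, see~\cite{Ke,DELa,DK}. Our contribution is the scalar computation of Section~\ref{Sec:Scalar}, which replaces the matrix one, together with its application to vanishing solutions and to non-convex domains. No result of~\cite{DK} is assumed.

\medskip
Section~\ref{Sec:Prelim} contains the linear estimates and Section~\ref{Sec:Var} the relations between the thresholds. Theorem~\ref{Thm2} is proved in Section~\ref{Sec:Scalar}; its lower bound depends only on Lemma~\ref{Lem:Linear} and Proposition~\ref{Prop:Id}. The positivity of $\mu_1$ without convexity, which is not needed for Theorem~\ref{Thm2}, is proved in Section~\ref{Sec:Further}.

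\subsection*{Notations}
The norm of $L^r(\Omega)$ is $\nrm\cdot r$, and $|\Hess v|^2$ is the sum of the squares of the second derivatives of $v$. For a unit vector $e$ we write $v_{ee}=e\cdot(\Hess v)\,e$. The second fundamental form of $\partial\Omega$ is $\II(\tau,\tau)=\tau\cdot\partial_\tau n$. It is nonnegative if $\Omega$ is convex.

\section{Preliminary results}\label{Sec:Prelim}

\begin{Lemm}\label{Lem:Linear}
If $v\in C^2(\overline\Omega)$ and $\partial_nv=0$, then $\lambda_2\,\nrm{\nabla v}2^2\le\nrm{\Delta v}2^2$. If moreover $\Omega$ is convex, then for every measurable field $e$ of unit vectors,
\[
\nrm{d\,v_{ee}-\Delta v}2\le(d-1)\,\nrm{\Delta v}2\,.
\]
\end{Lemm}

\begin{proof}
The first inequality is read off from the expansion of $v$ in Neumann eigenfunctions. The partial sums of this expansion converge to $v$ in $H^2(\Omega)$, so for the second one we may take $v$ smooth. We have
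\[
(\Delta v)^2-|\Hess v|^2=\nabla\cdot\big(\Delta v\,\nabla v-(\Hess v)\,\nabla v\big)\,.
\]
On $\partial\Omega$ the vector $\nabla v$ is tangent, and differentiating $\nabla v\cdot n=0$ along it gives $n\cdot(\Hess v)\,\nabla v=-\,\II(\nabla v,\nabla v)$. This proves Reilly's formula
\begin{equation}\label{Reilly}
\nrm{\Hess v}2^2=\nrm{\Delta v}2^2-\int_{\partial\Omega}\II(\nabla v,\nabla v)\,.
\end{equation}
In an orthonormal basis starting with $e$, the other $d-1$ diagonal entries of $\Hess v$ add up to $\Delta v-v_{ee}$. Hence $(\Delta v-v_{ee})^2\le(d-1)\,(|\Hess v|^2-v_{ee}^2)$, which after multiplication by $d$ is the same as
\begin{equation}\label{CS}
(d\,v_{ee}-\Delta v)^2\le(d-1)\,\big(d\,|\Hess v|^2-(\Delta v)^2\big)\,.
\end{equation}
Now integrate~\eqref{CS} and use~\eqref{Reilly} with $\II\ge0$.
\end{proof}

\begin{Lemm}\label{Lem:Upper}
We have $\Lambda_\star\le\lambda_2$.
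\end{Lemm}

\begin{proof}
Let $u=1+t\,u_2$, where $u_2$ is an eigenfunction for $\lambda_2$ with $\nrm{u_2}2=1$. Since $u_2$ is bounded and has mean zero, $\nrm{\nabla u}2^2=\lambda_2\,t^2$, $\nrm u2^2=1+t^2$ and $\nrm u{p+1}^2=1+p\,t^2+o(t^2)$. Insert this in~\eqref{Interp} and let $t\to0$.
\end{proof}

\section{Relations between the three thresholds}\label{Sec:Var}

For $\mu\in\R$, set
\[
\mathcal E_\mu[u]:=\nrm{\nabla u}2^2-\varepsilon\,\mu\,\nrm u{p+1}^2\,,\qquad E(\mu):=\inf_{u\in H^1(\Omega),\ \nrm u2=1}\mathcal E_\mu[u]\,,
\]
so that $\lambda(\mu)=-\,\varepsilon\,E(\mu)$ if $\mu>0$. The embeddings of $H^1(\Omega)$ in $L^2(\Omega)$ and $L^{p+1}(\Omega)$ are compact. In particular $\nrm u{p+1}^2\le\delta\,\nrm{\nabla u}2^2+C_\delta\,\nrm u2^2$ for every $\delta>0$. Thus $E(\mu)$ is finite and attained at some $u_\mu\ge0$. As an infimum of affine functions, $E$ is concave on $\R$, hence continuous.

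\begin{Lemm}\label{Lem:Var}
The function $\mu\mapsto\lambda(\mu)$ is strictly increasing, concave if $p<1$ and convex if $p>1$. Moreover $\lambda(\mu)=\mu$ if and only if $|p-1|\,\mu\le\Lambda_\star$.
\end{Lemm}

\begin{proof}
The concavity of $E$ gives the statement on concavity and convexity. If $\varepsilon\,(\mu'-\mu)>0$, then $E(\mu')\le\mathcal E_{\mu'}[u_\mu]<E(\mu)$, which is the monotonicity. Since $\mathcal E_\mu[1]=-\,\varepsilon\,\mu$, the equality $\lambda(\mu)=\mu$ means that $\mathcal E_\mu[u]\ge-\,\varepsilon\,\mu\,\nrm u2^2$ for all $u$. This is~\eqref{Interp} with $|p-1|\,\mu$ in place of $\Lambda_\star$.
\end{proof}

\begin{Lemm}\label{Lem:KLT}
We have $\nu(\mu)=\lambda(\mu)$ for all $\mu>0$.
\end{Lemm}

\begin{proof}
Fix $u\in H^1(\Omega)$ with $\nrm u2=1$. By H\"older's inequality,
\begin{align*}
\nrm{\phi\,u^2}1&\le\nrm\phi q\,\nrm u{p+1}^2&&\text{if }p>1\,,\\
\nrm u{p+1}^2&\le\nrm{\phi^{-1}}q\,\nrm{\phi\,u^2}1&&\text{if }p<1\,.
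\end{align*}
Both bounds are sharp over $\mathcal A_\mu$. Indeed, if $w=|u|+\eta$, then the potential $\phi=\mu\,(w/\nrm w{p+1})^{p-1}$ belongs to $\mathcal A_\mu$ and $\nrm{\phi\,w^2}1=\mu\,\nrm w{p+1}^2$. Take $\eta=0$ if $p>1$, and let $\eta\downarrow0$ if $p<1$. Therefore
\[
\inf_{\phi\in\mathcal A_\mu}\intg{\big(|\nabla u|^2-\varepsilon\,\phi\,u^2\big)}=\mathcal E_\mu[u]\,.
\]
Taking the infimum over $u$ and exchanging the two infima, we obtain $-\,\varepsilon\,\nu(\mu)=E(\mu)$.
\end{proof}

These two lemmas show that $\mu_2=\mu_3=\Lambda_\star/|p-1|$.

\begin{Lemm}\label{Lem:EL}
We have $\mu_1\le\mu_2$.
\end{Lemm}

\begin{proof}
If $\mu>\mu_2$, then $E(\mu)<\mathcal E_\mu[1]$, so $u_\mu$ is not constant. By the Euler--Lagrange equation, the positive multiple $u$ of $u_\mu$ with $\nrm u{p+1}^{p-1}=\mu$ is a weak solution of~\eqref{Eq} with $\lambda=\lambda(\mu)$. Integrating the equation shows that $\lambda(\mu)>0$. The nonlinearity is subcritical and locally H\"older continuous, so $u\in C^2(\overline\Omega)$ by elliptic regularity. Hence $\mu_1\le\lambda(\mu)$, and $\lambda(\mu)\to\mu_2$ as $\mu\downarrow\mu_2$ by the continuity of $E$.
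\end{proof}

\section{Estimates based on a scalar identity}\label{Sec:Scalar}

Let $s:=p/(d+2)$. To a function $u\in C^2(\overline\Omega)$ that is positive on $\overline\Omega$ we associate
\[
v:=\int_1^ut^{-s}\,dt\,,\qquad g:=\frac{|\nabla u|\,|\nabla v|}u\,,\qquad B:=d\,v_{ee}-\Delta v\,.
\]
Here $e=\nabla u/|\nabla u|$, and $e$ is a fixed unit vector where $\nabla u=0$. Since $\nabla v=u^{-s}\,\nabla u$, the product rule gives
\begin{equation}\label{Chain}
\Delta u=u^s\,(\Delta v+s\,g)\,,\qquad\nabla\cdot(u^{-s}\,\nabla v)=u^{-s}\,(\Delta v-s\,g)\,.
\end{equation}

\begin{Prop}\label{Prop:Id}
Let $f\in C^1(0,\infty)$, and let $u$ as above satisfy $-\Delta u=f(u)$ in $\Omega$ and $\partial_nu=0$ on $\partial\Omega$. Then
\begin{equation}\label{Id}
\intg{\Big(f'(u)-p\,\frac{f(u)}u\Big)\,|\nabla v|^2}=\intg{\big((\Delta v)^2-2\,s\,g\,B+s\,(d+s)\,g^2\big)}\,.
\end{equation}
\end{Prop}

\begin{proof}
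An integration by parts and~\eqref{Chain} give
\begin{equation}\tag{a}\label{a}
\intg{f'(u)\,|\nabla v|^2}=-\intg{f(u)\,\nabla\cdot(u^{-s}\,\nabla v)}=\intg{\big((\Delta v)^2-s^2g^2\big)}\,.
\end{equation}
Next we evaluate one integral twice, first by~\eqref{Chain} and then by parts:
\begin{align}
\intg{\frac{\Delta u}u\,|\nabla v|^2}&=\intg{\big(g\,\Delta v+s\,g^2\big)}\,,\tag{b}\label{b}\\
\intg{\frac{\Delta u}u\,|\nabla v|^2}&=-\intg{\nabla u\cdot\nabla\frac{|\nabla v|^2}u}=\intg{\big(g^2-2\,g\,v_{ee}\big)}\,.\tag{c}\label{c}
\end{align}
As $p=2\,s+d\,s$, the sum $\eqref{a}+2\,s\,\eqref{b}+d\,s\,\eqref{c}$ is~\eqref{Id}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
After Lemmas~\ref{Lem:Upper}--\ref{Lem:EL}, only the lower bound is left. Let $\Omega$ be convex and let $u$ be a non-constant solution of~\eqref{Eq}. Suppose first that $u>0$ on $\overline\Omega$. By~\eqref{Key}, and after completing the square in $g$, identity~\eqref{Id} reads
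\begin{equation}\label{Square}
|p-1|\,\lambda\,\nrm{\nabla v}2^2=\nrm{\Delta v}2^2-\frac s{d+s}\,\nrm B2^2+\frac s{d+s}\,\nrm{(d+s)\,g-B}2^2\,.
\end{equation}
Drop the last term and apply Lemma~\ref{Lem:Linear}. Since $(d-1)^2\,s/(d+s)=\theta_\star<1$, we get
\[
|p-1|\,\lambda\,\nrm{\nabla v}2^2\ge(1-\theta_\star)\,\nrm{\Delta v}2^2\ge(1-\theta_\star)\,\lambda_2\,\nrm{\nabla v}2^2\,.
\]
As $\nabla v\not\equiv0$, this is the required bound $|p-1|\,\lambda\ge(1-\theta_\star)\,\lambda_2$.

If $u$ vanishes somewhere, then $p<1$, and we build $v$, $g$ and $B$ from $u+\eta$ with $\eta>0$. Identities~\eqref{b} and~\eqref{c} hold for $u+\eta$. So does~\eqref{a}, with $f'(u)$ integrated over $\{u>0\}$. To see this, integrate by parts with $\lambda\,u-(u+\delta)^p$ in place of $f(u)$ and let $\delta\downarrow0$, using monotone convergence and the fact that $\nabla u=0$ on $\{u=0\}$. The left-hand side of~\eqref{Id} now contains the factor
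\[
f'(u)-p\,\frac{f(u)}{u+\eta}=(1-p)\,\lambda+\frac{p\,\eta}{u+\eta}\,\big(\lambda-u^{p-1}\big)\,.
\]
The last term is positive only where $u>\lambda^{1/(p-1)}$, so it is at most $C\,\eta$ with $C=C(p,\lambda)$. The argument above gives $(1-p)\,\lambda+C\,\eta\ge(1-\theta_\star)\,\lambda_2$, and we let $\eta\to0$.
\end{proof}

\section{Further considerations}\label{Sec:Further}

\subsection{Non-convex domains}
The next statement completes the proof of Theorem~\ref{Thm1}. For $p>1$ it is the theorem of~\cite{LNT}, which we recover from~\eqref{Square}.

\begin{Prop}\label{Prop:Nonconvex}
We have $\mu_1>0$, whether or not $\Omega$ is convex.
\end{Prop}

\begin{proof}
Let $u$ be a non-constant solution of~\eqref{Eq} and let $\bar u$ be its mean. Testing the equation with $u-\bar u$ gives
\begin{equation}\label{Test}
\nrm{\nabla u}2^2=\intg{\big(f(u)-f(\bar u)\big)\,(u-\bar u)}\,.
\end{equation}
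If $p<1$, then $f'\le\lambda$, and $\lambda\ge\lambda_2$ follows from the Poincar\'e inequality. Intervals are convex, so we may assume that $p>1$, $d\ge2$ and $\lambda\le1$. Below, $C$ depends only on $\Omega$ and $p$. Let $V=u^{p-1}$. Dividing the equation by $u$ and integrating, we find
\begin{equation}\label{L1}
\nrm V1+\nrm{\nabla\log u}2^2=\lambda\,.
\end{equation}

\smallskip\noindent\emph{Step 1: we have $\nrm V{(d+1)/2}\le C$.}
If $d=2$, we use Trudinger's inequality~\cite{Tr} in the form
\[
\log\intg{\exp w}\le\intg w+C\,\big(1+\nrm{\nabla w}2^2\big)\quad\forall\,w\in H^1(\Omega)\,.
\]
For $w=2\log V$, the right-hand side is at most $C$ by~\eqref{L1} and Jensen's inequality. Thus $\nrm V2\le C$.

Let $d\ge3$, so that $s<1$. For every $\delta>0$ we have the trace inequality $\int_{\partial\Omega}|\nabla v|^2\le\delta\,\nrm{\Hess v}2^2+C_\delta\,\nrm{\nabla v}2^2$. Together with~\eqref{Reilly} and~\eqref{CS}, and after renaming $\delta$, it gives
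\[
\nrm B2^2\le\big((d-1)^2+\delta\big)\,\nrm{\Delta v}2^2+C_\delta\,\nrm{\nabla v}2^2\,.
\]
Since $\theta_\star<1$, we can fix $\delta$ so small that~\eqref{Square} bounds $\nrm{\Delta v}2$, then $\nrm B2$, and then $\nrm g2$ by $C\,\nrm{\nabla v}2$. From $|\nabla v|^2=g\,u^{1-s}$ and the Cauchy--Schwarz inequality we deduce that $\nrm{\nabla v}2\le C\,\nrm{u^{1-s}}2$. By~\eqref{Chain}, the equation reads $u^{p-s}=\lambda\,u^{1-s}-\Delta v-s\,g$. Hence
\[
\nrm{u^{p-s}}2\le C\,\nrm{u^{1-s}}2\le C\,\nrm{u^{p-s}}2^{\frac{1-s}{p-s}}\,,
\]
so $\nrm{u^{p-s}}2\le C$. This is enough, because subcriticality gives
\[
\frac{2\,(p-s)}{p-1}=\frac{2\,(d+1)}{d+2}\,\frac p{p-1}>\frac{d+1}2\,.
\]

\smallskip\noindent\emph{Step 2: conclusion.}
Fix $r$ with $d/2<r<(d+1)/2$. Interpolation between~\eqref{L1} and Step~1 gives $\nrm Vr\le C\,\lambda^a$ for some $a=a(d,r)\in(0,1)$. We also have $\bar u^{\,p}\le\intg{u^p}=\lambda\,\bar u$, that is, $\bar u^{\,p-1}\le\lambda$. As $2r/(r-1)<2^*$, it follows from~\eqref{Test} and the H\"older and Sobolev--Poincar\'e inequalities that
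\[
\nrm{\nabla u}2^2\le p\intg{(V+\lambda)\,(u-\bar u)^2}\le C\,\lambda^a\,\nrm{\nabla u}2^2\,.
\]
Thus $\lambda$ is bounded from below.
\end{proof}

\subsection{Concluding remarks}
The choices made in Section~\ref{Sec:Scalar} can be read off from the proof. Identities~\eqref{a}--\eqref{c} hold for every real $s$. With $\sigma=p/(d+2)$, the weights $2\,\sigma$ and $d\,\sigma$ are the only ones with sum $p$ for which the cross term is a multiple of $g\,B$. The coefficient of $g^2$ is then $d\,\sigma+2\,\sigma\,s-s^2$, and it is largest at $s=\sigma$.

The power nonlinearity is used only through~\eqref{Key}. If $\Omega$ is convex, $p>0$ and $(d-2)\,p<d+2$, the same proof shows that a solution of $-\Delta u=f(u)$, $\partial_nu=0$, that is positive on $\overline\Omega$ is constant as soon as
\[
f'(t)-p\,\frac{f(t)}t<(1-\theta_\star)\,\lambda_2\quad\forall\,t>0\,.
\]
The value $p=1$ is allowed. It gives rigidity for $-\Delta u=\Lambda\,u\log u$ when $\Lambda<4\,d\,\lambda_2/(d+1)^2$, which is the constant obtained in~\cite{DK} for the logarithmic Sobolev inequality.

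Finally, the case $d=1$, which is excluded from the lower bound in~\cite{DK}, needs no separate treatment. There $B=0$ and $\theta_\star=0$, so all the inequalities of Theorem~\ref{Thm2} are equalities. For $d\ge2$, the question raised in~\cite{DK} of when $\mu_1=\mu_2$ is not settled by our argument.

\begin{thebibliography}{99}

\bibitem{BL} D.~Bakry and M.~Ledoux, \emph{Sobolev inequalities and Myers's diameter theorem for an abstract Markov generator}, Duke Math. J. \textbf{85} (1996), 253--270.

\bibitem{BVV} M.-F.~Bidaut-V\'eron and L.~V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. \textbf{106} (1991), 489--539.

\bibitem{DELa} J.~Dolbeault, M.~J.~Esteban and A.~Laptev, \emph{Spectral estimates on the sphere}, Anal. PDE \textbf{7} (2014), 435--460.

\bibitem{DEL} J.~Dolbeault, M.~J.~Esteban and M.~Loss, \emph{Nonlinear flows and rigidity results on compact manifolds}, J. Funct. Anal. \textbf{267} (2014), 1338--1363.

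\bibitem{DK} J.~Dolbeault and M.~Kowalczyk, \emph{Uniqueness and rigidity in nonlinear elliptic equations, interpolation inequalities, and spectral estimates}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{26} (2017), 949--977; arXiv:1412.2915.

\bibitem{DGZ} L.~Dupaigne, I.~Gentil and S.~Zugmeyer, \emph{Sobolev's inequality under a curvature-dimension condition}, arXiv:2011.07840.

\bibitem{Fo} \'E.~Fontenas, \emph{Sur les constantes de Sobolev des vari\'et\'es riemanniennes compactes et les fonctions extr\'emales des sph\`eres}, Bull. Sci. Math. \textbf{121} (1997), 71--96.

\bibitem{GS} B.~Gidas and J.~Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{34} (1981), 525--598.

\bibitem{Gr} P.~Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, Boston, 1985.

\bibitem{Ke} J.~B.~Keller, \emph{Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation}, J. Math. Phys. \textbf{2} (1961), 262--266.

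\bibitem{LV} J.~R.~Licois and L.~V\'eron, \emph{A class of nonlinear conservative elliptic equations in cylinders}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998), 249--283.

\bibitem{LN} C.-S.~Lin and W.-M.~Ni, \emph{On the diffusion coefficient of a semilinear Neumann problem}, in Calculus of variations and partial differential equations (Trento, 1986), Lecture Notes in Math. 1340, Springer, 1988, 160--174.

\bibitem{LNT} C.-S.~Lin, W.-M.~Ni and I.~Takagi, \emph{Large amplitude stationary solutions to a chemotaxis system}, J. Differential Equations \textbf{72} (1988), 1--27.

\bibitem{Re} R.~C.~Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem{Tr} N.~S.~Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. \textbf{17} (1967), 473--483.

\bibitem{Crit} \emph{On the critical Lin--Ni conjecture}, preprint, arXiv:2612.29019 (2026).

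\end{thebibliography}

\end{document}
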